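\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[font=small,labelfont=bf]{caption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Ball}{\mathcal{S}}
\newcommand{\Dio}{\mathscr{D}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\upsb}{$\upsilon$-And~$\mathbf{b}$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf KAM tori in planetary dynamical models of \upsb:\\
a correction and a short existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

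\begin{abstract}
\noindent
We examine the computer-assisted theorem of Mastroianni and Locatelli,
according to which a secular Hamiltonian for the exoplanet \upsb{} has a KAM
torus for every Diophantine frequency vector in a small four-dimensional
ball. We show that the theorem is false as printed. Two of the frequencies
are imposed by the forcing, so its conclusion can hold only on a null set,
while its hypothesis holds on more than $99.98\%$ of the ball. The natural
amendment lets the forcing vary with the frequency vector. We reduce the
amended statement, by a short self-contained argument, to one explicit
inequality for an approximate torus. We have not verified this inequality on
the coefficients of the Hamiltonian. Thus we obtain a simpler convergence
proof and a simpler control of the small divisors, but not a complete new
proof of the amended statement. The models with and without relativistic
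corrections are both treated.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a light planet moves in a system dominated by much heavier ones, it is
reasonable to solve for the heavy bodies first and to treat their motion as
a forcing. A quasi-periodic orbit of such a restricted model has frequencies
of two kinds. Those of the light planet depend on its initial conditions,
while those of the forcing are part of the model. This distinction is the
starting point of the present work.

In~\cite{ML23}, Mastroianni and Locatelli introduced a \emph{Secular
Quasi-Periodic Restricted} (hereafter, SQPR) model for \upsb, forced by the
two giant planets of the $\upsilon$-Andromed{\ae} system. After a reduction
it has $2+2/2$ degrees of freedom (hereafter, DOF), that is, two proper
angles and two forcing angles. In~\cite{ML24} they gave a Computer-Assisted
Proof (hereafter, CAP) of the existence of KAM tori for a truncated normal
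form $\Hs^{(6)}$ of this model, and for a relativistic
variant.\footnote{These are Theorems~5.1 and~6.1 of~\cite{ML24}. All our
references are to the arXiv version of that paper.} Their method is that
of~\cite{CGL00,VL22}. In the non-relativistic case it uses $42$ explicit
normalization steps, recursive estimates up to step $36000$, an explicit
computation of the smallest divisors up to order $600$, and finally the KAM
theorem of~\cite{SL12}. The main alternative is the a-posteriori approach,
in which one validates a given approximate torus (see~\cite{FHL17,FH24}
and, for forced systems,~\cite{CHP25}). Those theorems cover far more
general Hamiltonians than we do, and their constants are defined through
long tables.

Our aim was a simpler complete proof of the theorems of~\cite{ML24}. We fall
short of this aim, for two separate reasons. First, the printed statements
cannot be proved, because they are false (Theorems~\ref{thm:false}
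and~\ref{thm:GR}): they keep the Hamiltonian fixed while all four
frequencies vary. This is a defect of formulation, which is easily amended,
and it is no evidence of an error in the computations of~\cite{ML24}.
Second, the amended statements depend on the Taylor--Fourier coefficients of
the Hamiltonians. These are distributed with the software of~\cite{ML24},
and we have done no computation with them.

What we prove is the whole part of the argument that does not depend on
those coefficients. The recursive estimates and the final KAM theorem are
replaced by one scalar recursion, which converges under the single condition
$60\,\kappa^2G\eps\le1$ (Proposition~\ref{prop:conv}). The computation of
the divisors, which concerns more than $10^{10}$ harmonics, is replaced by a
table of eight rows that can be checked by multiplication. The resulting
criterion applies to the full Diophantine sets of~\cite{ML24}, with their
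constants, and it is necessary as well as sufficient for non-degenerate tori
(Theorems~\ref{thm:main} and~\ref{thm:GR}). No KAM theorem and no lemma
of~\cite{ML24} is used.

Most ingredients are known. The normalization step is
Kolmogorov's~\cite{K54}. That it preserves the Hamiltonians which are
quadratic in the actions was exploited by Thirring~\cite{T92} and by Chandre
and Jauslin~\cite{CJ98}; the short proof of F\'ejoz~\cite{F12} uses
transformations of the same form. By weighting the two parts of the error
differently we lose only one small divisor per step. This gain is due to
Villanueva~\cite{V08} for Kolmogorov's scheme, and a similar weighting
appears in~\cite{FH24}. The infinite product $G$ is a device of R\"ussmann
and P\"oschel (see~\cite{P89}). Bounding divisors through independent
simultaneous approximations is the easy half of a classical duality, used in
KAM theory by Bounemoura and Fischler~\cite{BF13}. Our contribution consists
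of the correction, the short arrangement of the explicit estimates, and the
two tables.

Section~\ref{sec:model} describes the Hamiltonian and the statement under
study. The normalization algorithm and its convergence are the subject of
Section~\ref{sec:algo}, and the small divisors are bounded in
Section~\ref{sec:div}. The main results are reached in
Section~\ref{sec:main}, and they are carried over to the relativistic model
in Section~\ref{sec:GR}.

\section{The SQPR Hamiltonian model with $2+2/2$ DOF}
\label{sec:model}

\subsection{Dependence on the dummy actions}
\label{sub:dummy}

We need only the shape of $\Hs^{(6)}$, which follows from its construction
in Sections~2--5 of~\cite{ML24}. The initial Hamiltonian is
$\lambda_3p_3+\lambda_4p_4+\lambda_5p_5+h$, where the $\lambda_j$ are the
secular frequencies of the giant planets and $h$ does not depend on the
dummy actions $p_3,p_4,p_5$. The functions independent of these actions are
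stable under Poisson brackets with each other and with the $p_j$, under
truncation, and under the solution of homological equations. By induction,
all the generating functions used in~\cite{ML24} are of this kind, and their
Lie series leave the terms containing the dummy actions unchanged. The
reduction of the angular momentum translates the two proper actions into
$P_1,P_2$ and sets $p_3=P_3$, $p_4=P_4$,
$p_5=\mathrm{const}-P_1-P_2-P_3-P_4$. The result is truncated at degree $2$
in the actions and at degree $14$ in the angles. Hence, for
$(P,Q)\in\R^4\times\T^4$ with $\T=\R/2\pi\Z$,
\begin{equation}
\label{eq:H6}
\Hs^{(6)}(P,Q)=\nu_3P_3+\nu_4P_4+h^{(6)}(P_1,P_2,Q),
\qquad \nu_j=\lambda_j-\lambda_5\ne0,
\end{equation}
where $h^{(6)}$ is a polynomial of degree at most $2$ in $(P_1,P_2)$ and a
trigonometric polynomial in $Q$.

We say that $H$ has a \emph{Kolmogorov normal form with frequency $\omega$}
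if there is an analytic canonical transformation $\Ts$, defined near
$\{0\}\times\T^4$, such that
\[
H\circ\Ts=\mathrm{const}+\omega\cdot P+O(\|P\|^2).
\]
Let $\rho=2\times10^{-15}$, $\gamma=2.9200551117155624\times10^{-17}$ and
\begin{align*}
\omega^{*}_1&=-0.0061397976714045992,&\omega^{*}_2&=-0.0034842628951575595,\\
\omega^{*}_3&=-0.0073217663368488322,&\omega^{*}_4&=-0.0059275598828692194.
\end{align*}
Frequencies are in rad/yr, and $(\omega_3^*,\omega_4^*)$ equals
$(\nu_3,\nu_4)$ up to rounding. Writing $|k|$ for the $\ell^1$ norm, we put
\[
\Ball=\{\omega\in\R^4:\|\omega-\omega^*\|_\infty\le\rho\},\qquad
\Dio=\{\omega\in\Ball:|k\cdot\omega|\ge\gamma|k|^{-4}\ \
\forall\,k\in\Z^4\setminus\{0\}\}.
\]
Theorem~5.1 of~\cite{ML24} asserts the following.
\begin{itemize}
\item[\textbf{(P)}] For every $\omega\in\Dio$, the Hamiltonian $\Hs^{(6)}$
has a Kolmogorov normal form with frequency $\omega$.
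\end{itemize}
We shall also consider the following amended statement.\footnote{We expect
that a statement of this kind is what the CAP of~\cite{ML24} establishes,
since the method stores the frequency, as an interval, separately from the
rest of the Hamiltonian~\cite[Section~4.1]{VL22}. We have not inspected the
code. Our results on $H_\omega$ hold, with the same proofs, if all four
frequencies in the linear term of $\Hs^{(6)}$ are replaced by $\omega$.}
\begin{itemize}
\item[\textbf{(A)}] For every $\omega\in\Dio$, the Hamiltonian
$H_\omega=\omega_3P_3+\omega_4P_4+h^{(6)}$ has a Kolmogorov normal form with
frequency $\omega$.
\end{itemize}

\subsection{Canonical transformations preserving the form of the model}

Let $V=\R^2\times\{(0,0)\}\subset\R^4$, complexified when necessary. Each
$H_\omega$ has the form
\begin{equation}
\label{eq:class}
H(P,Q)=a(Q)+\big(\omega+b(Q)\big)\cdot P+\tfrac12\,P\cdot C(Q)P,
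\end{equation}
where $a,b,C$ are real analytic, $b$ takes values in $V$, and $C$ is a
symmetric matrix with range in $V$. We write $\avg{\cdot}$ for the average
over $\T^4$, $\avg{C}^{-1}$ for the inverse of $\avg C$ on $V$, $\partial$
for the gradient or the Jacobian matrix with respect to $Q$, and
$D=\omega\cdot\partial$.

Let $u=\xi+\partial X$, with $\xi\in\R^4$ and $X:\T^4\to\R$ analytic. Let
$v:\T^4\to V$ be analytic, with $J=I+\partial v$ everywhere invertible. Then
$\phi=\id+v$ is a covering of $\T^4$ of degree one, hence a diffeomorphism.
We set
\[
\Psi_{u,v}(P,Q)=\big(J(Q)^{-\top}P+u(\phi(Q)),\ \phi(Q)\big).
\]
This is the cotangent lift of $\phi$ followed by the translation by a closed
$1$-form. These maps are exactly the analytic canonical diffeomorphisms of
$\R^4\times\T^4$ whose angular part is $Q$ plus a periodic $V$-valued
function of $Q$; they form a group $\Grp$. Put $w=b+Cu$. Substituting, and
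using $J\omega=\omega+Dv$, we find that $H\circ\Psi_{u,v}$ has the
coefficients
\begin{equation}
\label{eq:transf}
\begin{gathered}
a'=\big(a+\omega\cdot u+\tfrac12(b+w)\cdot u\big)\circ\phi,\\
b'=J^{-1}(w\circ\phi-Dv),\qquad C'=J^{-1}(C\circ\phi)J^{-\top}.
\end{gathered}
\end{equation}
Since $JV=V$, it is again of the form~\eqref{eq:class}. If, for some element
of $\Grp$, the function $a'$ is constant, $b'=0$ and $\avg{C'}$ is
invertible on $V$, we say that $H$ has a \emph{non-degenerate} Kolmogorov
normal form with frequency $\omega$.

\section{Construction of the Kolmogorov normal form for Hamiltonians
quadratic in the actions}
\label{sec:algo}

\subsection{Norms and two elementary estimates}

Let $|\cdot|_2$ denote the Euclidean norm of a vector or the corresponding
operator norm. For a scalar, vector or matrix function
$f=\sum_kf_ke^{ik\cdot Q}$ we use
\[
\|f\|_s=\sum_{k\in\Z^4}|f_k|_2\,e^{|k|s}.
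\]
This norm is submultiplicative and invariant under transposition, and it
bounds $|f|_2$ on the strip
$\Omega_s=\{\max_j|\mathrm{Im}\,Q_j|<s\}$. Throughout this Section $\omega$
is a fixed Diophantine vector. We define
\[
D^{-1}f=\sum_{k\ne0}\frac{f_k}{i\,k\cdot\omega}\,e^{ik\cdot Q},\qquad
\Gamma(\sigma)=\sup_{k\ne0}
\frac{\max(|k|,1/\sigma)\,e^{-|k|\sigma}}{|k\cdot\omega|}.
\]
Thus $D^{-1}$ annihilates constants and $DD^{-1}f=f-\avg f$. Comparing the
series term by term gives, for $0<\sigma<s$,
\begin{equation}
\label{eq:homol}
\|D^{-1}f\|_{s-\sigma}\le\sigma\,\Gamma(\sigma)\|f\|_s,\qquad
\|\partial D^{-1}f\|_{s-\sigma}\le\Gamma(\sigma)\|f\|_s .
\end{equation}

\begin{lemma}
\label{lem:comp}
If $\phi=\id+v$ and $\|v\|_{s-\sigma}\le\sigma\theta$ with $0\le\theta\le1$,
then
\[
\|f\circ\phi-f\|_{s-\sigma}\le\theta\|f\|_s,\qquad
\|f\circ\phi\|_{s-\sigma}\le\|f\|_s .
\]
\end{lemma}

\begin{proof}
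We have $f\circ\phi-f=\sum_kf_ke^{ik\cdot Q}(e^{ik\cdot v}-1)$. By the
exponential series and convexity,
$\|e^{ik\cdot v}-1\|_{s-\sigma}\le e^{|k|\sigma\theta}-1
\le\theta(e^{|k|\sigma}-1)$. Hence
$\|f\circ\phi-f\|_{s-\sigma}\le\theta(\|f\|_s-\|f\|_{s-\sigma})$, which
implies both claims.
\end{proof}

We say that the Hamiltonian~\eqref{eq:class} \emph{has bounds}
$(s,M,m,\eps)$ if
\begin{equation}
\label{eq:bounds}
\|C\|_s\le M,\qquad|\avg C^{-1}|_2\le m,\qquad
\|b\|_s+M\|\partial D^{-1}a\|_s\le\eps,
\end{equation}
and we then write $\kappa=mM$. Note that $\kappa\ge1$. The error $\eps$ is a
frequency, and neither $\eps$ nor $\kappa$ depends on the unit chosen for
the actions.

\subsection{The normalization step}

Suppose that $H$ has bounds $(s,M,m,\eps)$. Let $0<2\sigma<s$ and
$\Gamma\ge\Gamma(\sigma)$, and assume that
$\theta:=\kappa\Gamma\eps\le1/10$.

\subsubsection*{First substep (translation of the actions)}

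We choose
\[
X=-D^{-1}a,\qquad z=b+C\,\partial X,\qquad\xi=-\avg C^{-1}\avg z,\qquad
u=\xi+\partial X.
\]
By~\eqref{eq:bounds}, $\|z\|_s\le\eps$ and
$|\xi|_2\le m|\avg z|_2\le m\eps$. Also
$\|\partial X\|_s\le\eps/M\le m\eps$, so $\|u\|_s\le2m\eps$. The function
$w=b+Cu=(z-\avg z)+(C-\avg C)\xi$ has zero average, and
\[
\|w\|_s\le\|z\|_s-|\avg z|_2+\kappa|\avg z|_2\le\kappa\eps .
\]
The sum $a+\omega\cdot u=\avg a+\omega\cdot\xi$ is constant. The other term
entering $a'$ in~\eqref{eq:transf} is $g=\frac12(b+w)\cdot u$, and
\[
M\|g\|_s\le\tfrac12\big(\kappa\eps+\|b\|_s\big)
\big(\kappa\eps+M\|\partial X\|_s\big)\le\tfrac98\,\kappa^2\eps^2,
\]
because the two factors in parentheses add up to at most $3\kappa\eps$.

\subsubsection*{Second substep (change of the angles)}

We choose $v=D^{-1}w$, which takes values in $V$ and solves $Dv=w$.
By~\eqref{eq:homol}, $\|v\|_{s-\sigma}\le\sigma\theta$ and
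$\|\partial v\|_{s-\sigma}\le\theta$. The Neumann series gives
$\|J^{-1}-I\|_{s-\sigma}\le\theta/(1-\theta)$. Formula~\eqref{eq:transf} now
reads $a'=\mathrm{const}+g\circ\phi$ and $b'=J^{-1}(w\circ\phi-w)$. From
Lemma~\ref{lem:comp} and~\eqref{eq:homol} we obtain
\begin{align*}
\|b'\|_{s-\sigma}&\le\frac{\theta}{1-\theta}\,\kappa\eps
 \le\tfrac{10}{9}\,\kappa^2\Gamma\eps^2,\\
M\|\partial D^{-1}a'\|_{s-2\sigma}&\le M\Gamma\|g\circ\phi\|_{s-\sigma}
 \le\tfrac98\,\kappa^2\Gamma\eps^2,\\
\|C'-C\|_{s-\sigma}&\le M\Big(\frac{1+\theta}{(1-\theta)^2}-1\Big)
 \le4M\theta .
\end{align*}
Since $\frac{10}9+\frac98<\frac94$, we have proved the following.

\begin{lemma}
\label{lem:step}
Under the assumptions of this Subsection there is $\Psi_{u,v}\in\Grp$, with
$\|u\|_s\le2m\eps$, $\|v\|_{s-\sigma}\le\sigma\theta$ and
$\|\partial v\|_{s-\sigma}\le\theta$, such that the coefficients of
$H\circ\Psi_{u,v}$ satisfy
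\[
\|b'\|_{s-2\sigma}+M\|\partial D^{-1}a'\|_{s-2\sigma}
\le\tfrac94\,\kappa^2\Gamma\eps^2,\qquad
\|C'-C\|_{s-2\sigma}\le4M\theta .
\]
\end{lemma}

\subsection{Convergence of the algorithm}

\begin{proposition}
\label{prop:conv}
Let $H$ have bounds $(s,M,m,\eps)$. Let $\sigma_r>0$ satisfy
$2\sum_{r\ge0}\sigma_r<s$, let $\Gamma_r\ge\Gamma(\sigma_r)$ be a
non-decreasing sequence, and suppose that
$G=\prod_{r\ge0}\Gamma_r^{\,2^{-r-1}}$ is finite. If
\[
60\,\kappa^2G\,\eps\le1,
\]
then $H$ has a non-degenerate Kolmogorov normal form with frequency
$\omega$.
\end{proposition}

\begin{proof}
Put $G_r=\prod_{j\ge0}\Gamma_{r+j}^{\,2^{-j-1}}$, so that $G_0=G$,
$\Gamma_r\le G_r$ and $G_r^2=\Gamma_rG_{r+1}$. Put also
$\bar M=\frac54M$, $\bar m=\frac43m$, $\bar\kappa=\frac53\kappa$ and
\[
s_r=s-2\sum_{j<r}\sigma_j,\qquad x_r=7^{-2^r},\qquad
\eps_r=\frac{4x_r}{9\bar\kappa^2G_r}.
\]
Starting from $H_0=H$, we construct $H_{r+1}=H_r\circ\Psi_{u_r,v_r}$ so that
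\begin{equation}
\label{eq:ind}
\|b_r\|_{s_r}+\bar M\|\partial D^{-1}a_r\|_{s_r}\le\eps_r,\qquad
\|C_r-C\|_{s_r}\le\frac4{3m}\sum_{j<r}x_j .
\end{equation}
This holds for $r=0$, since
$\frac54\eps\le1/(48\kappa^2G)<4/(175\kappa^2G)=\eps_0$. Assume it for some
$r$. As $\sum_jx_j<1/6$, we have $\|C_r-C\|_{s_r}\le1/(4m)\le M/4$. By the
Neumann series, $H_r$ then has bounds $(s_r,\bar M,\bar m,\eps_r)$. Moreover
$\theta_r:=\bar\kappa\Gamma_r\eps_r\le4x_r/(9\bar\kappa)<1/10$. So
Lemma~\ref{lem:step} applies, and it gives~\eqref{eq:ind} for $r+1$, because
\[
\tfrac94\,\bar\kappa^2\Gamma_r\eps_r^2=\eps_{r+1},\qquad
4\bar M\theta_r\le\frac{16x_r}{9\bar m}=\frac{4x_r}{3m}.
\]

Write the composition of the first $r$ transformations as
$\Ts_r(P,Q)=(A_r(Q)P+B_r(Q),\,Q+F_r(Q))$. The map $\phi_r=\id+v_r$ sends
$\Omega_{s_{r+1}}$ into $\Omega_{s_r}$, and
\[
A_{r+1}=(A_r\circ\phi_r)J_r^{-\top},\qquad
B_{r+1}=(B_r+A_ru_r)\circ\phi_r,\qquad
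F_{r+1}=F_r\circ\phi_r+v_r .
\]
Therefore $A_r$, $B_r$ and $F_r$ are bounded on $\Omega_{s_r}$ by the finite
constants $L=\prod_j(1-\theta_j)^{-1}$, $2L\bar m\sum_j\eps_j$ and
$\sum_j\sigma_j\theta_j$, respectively. By Montel's theorem a subsequence
converges with all derivatives, locally uniformly on $\Omega_{s_\infty}$,
where $s_\infty=\lim s_r>0$. The limit $\Ts=(AP+B,\,Q+F)$ is real analytic
and canonical. The identity $A_r^\top(I+\partial F_r)=I$ passes to the
limit, so $A$ and $I+\partial F$ are invertible and $\Ts\in\Grp$. Finally,
\eqref{eq:ind} shows that $b_r\to0$ and
$a_r-\avg{a_r}=\omega\cdot\partial D^{-1}a_r\to0$, while
$|\avg{C_r}^{-1}|_2\le\bar m$. Hence $H\circ\Ts$ is a non-degenerate normal
form.
\end{proof}

\section{Small divisors for the frequencies of the SQPR model}
\label{sec:div}

The constant $\gamma$ is tiny because the ball is tiny. The divisors of
moderate order are much larger than $\gamma$ suggests, and this can be seen
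without listing them.

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrrrc}
\toprule
$T$&$-T\omega_1^*$&$-T\omega_2^*$&$-T\omega_3^*$&$-T\omega_4^*$&$n\bmod2$\\
\midrule
4801299.80&29479.0093&16728.9907&35153.9952&28459.9921&1100\\
16368455.00&100499.0019&57032.0004&119846.0028&97024.9972&1001\\
29914502.90&183668.9952&104229.9925&219027.0003&177320.0073&1010\\
91331512.30&560757.0065&318222.9995&668707.9923&541373.0084&1101\\
\midrule
1027738752.43&6310107.9990&3580912.0010&7524863.0006&6091982.9990&0011\\
3405571668.36&20909520.9992&11865907.0009&24934799.9991&20186729.9996&1100\\
14498021394.81&89014917.9998&50514917.9991&106151124.9994&85937890.0009&0010\\
20297794434.15&124624351.0014&70722852.0004&148615708.0002&120316391.9986&1000\\
\bottomrule
\end{tabular}
\caption{Two blocks of simultaneous approximations to $\omega^*$. The values
of $T$ are exact, and the products are rounded to four decimals. In each
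row, $n\in\Z^4$ is the integer vector nearest to $-T\omega^*$.}
\label{tab:N}
\end{table}

\begin{lemma}
\label{lem:div}
For all $\omega\in\Ball$ and $k\in\Z^4\setminus\{0\}$ we have
$|k\cdot\omega|\ge(1-\delta_i|k|)/T_i$ for $i=1,2$, where
\[
(T_1,\delta_1)=(2\times10^8,\ 0.01),\qquad
(T_2,\delta_2)=(2.1\times10^{10},\ 0.0015).
\]
\end{lemma}

\begin{proof}
In the $i$-th block of Table~\ref{tab:N} we have $T\le T_i$. The listed
products differ from integers by at most $0.0096$ if $i=1$, and by at most
$0.0014$ if $i=2$. Adding $5\times10^{-5}$ for the rounding and
$T\rho\le4.2\times10^{-5}$, we get $\|T\omega+n\|_\infty\le\delta_i$ in each
row. The four vectors $n$ of a block are independent modulo $2$, so their
determinant is not zero. Thus $k\cdot n\ne0$ in some row, and there
$1\le|k\cdot n|\le T_i|k\cdot\omega|+\delta_i|k|$.
\end{proof}

From now on we use only Lemma~\ref{lem:div}, the value of $\rho$, and the
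inequalities
\begin{equation}
\label{eq:gamma}
2.67\times10^{-17}\le\gamma\le3\times10^{-17}.
\end{equation}

\begin{lemma}
\label{lem:meas}
The compact set $\Dio$ fills more than $99.98\%$ of the volume of $\Ball$.
\end{lemma}

\begin{proof}
If $0<|k|\le600$, Lemma~\ref{lem:div} gives $|k\cdot\omega|\ge0.1/T_2>\gamma$
on all of $\Ball$. Let $|k|=N>600$. Some component of $k$ has modulus at
least $N/4$. Integrating first in that direction, we see that
$|k\cdot\omega|<\gamma N^{-4}$ on a fraction at most $4\gamma/(\rho N^5)$ of
$\Ball$. There are $\frac43N(N^2+2)$ pairs $\pm k$ with $|k|=N$. The
excluded fraction is therefore at most
\[
\frac{16\gamma}{3\rho}\sum_{N>600}\frac{N^2+2}{N^4}
\le0.08\times\frac{1.01}{600}<2\times10^{-4}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:Gamma}
For every $\omega\in\Dio$ we have
$\Gamma(\sigma)\le8.3\times10^{17}\sigma^{-5}$ for all $\sigma>0$, and
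$\Gamma(1/12)\le3\times10^9$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:gamma} and
$\max(t,1/\sigma)\,t^4e^{-t\sigma}\le(5/e)^5\sigma^{-5}<22\,\sigma^{-5}$.
For the second, note that $\psi(t)=\max(t,12)e^{-t/12}$ is decreasing for
$t\ge0$. If $t_0\le|k|\le t_1<1/\delta_i$, Lemma~\ref{lem:div} bounds
$\psi(|k|)/|k\cdot\omega|$ by $\psi(t_0)T_i/(1-\delta_it_1)$. This gives
\[
\begin{array}{c|ccccc}
[t_0,t_1]&[0,12]&[12,60]&[60,90]&[90,300]&[300,600]\\
i&1&1&1&2&2\\
\text{bound}&2.8\times10^9&2.3\times10^9&8.1\times10^8&2\times10^9&10^3
\end{array}
\]
For $|k|>600$ the Diophantine condition gives the bound
$600^5e^{-50}/\gamma<6\times10^8$, since $t^5e^{-t/12}$ decreases for
$t\ge60$.
\end{proof}

\section{Invariant tori in the non-relativistic SQPR model}
\label{sec:main}

\subsection{Obstruction due to the forcing frequencies}

Suppose that $\Ts$ brings $\Hs^{(6)}$ to a Kolmogorov normal form with
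frequency $\omega$. We do not assume that $\Ts$ belongs to $\Grp$ or is
close to the identity. For $j=3,4$, the angle $Q_j$ of the point
$\Ts(0,\vartheta)$ is a continuous map $\T^4\to\T$. It therefore lifts to
$n_j\cdot\vartheta+g_j(\vartheta)$, with $n_j\in\Z^4$ and $g_j$ continuous
and periodic. The curve $t\mapsto\Ts(0,\omega t)$ is an orbit of
$\Hs^{(6)}$, and~\eqref{eq:H6} gives $\dot Q_j=\nu_j$ on every orbit. Hence
$(n_j\cdot\omega-\nu_j)\,t=g_j(0)-g_j(\omega t)$ is bounded, that is,
\[
n_3\cdot\omega=\nu_3,\qquad n_4\cdot\omega=\nu_4 .
\]
Since $\nu_3\ne0$, we have $n_3\ne0$. So $\omega$ lies in a countable union
of affine hyperplanes, which is a null set. By Lemma~\ref{lem:meas}, the set
$\Dio$ has positive measure.

More is true if $l_3\nu_3+l_4\nu_4=0$ for some integers
$(l_3,l_4)\ne(0,0)$. The angle $l_3Q_3+l_4Q_4$ is then a first integral. If
$\omega\in\Dio$, the orbit above is dense in the torus
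$\Ts(\{0\}\times\T^4)$, so this angle is constant on the torus. The torus is
Lagrangian, so the Hamiltonian vector field
$-(l_3\partial_{P_3}+l_4\partial_{P_4})$ of that angle is tangent to it.
This is impossible at a point of the torus where $l_3P_3+l_4P_4$ is maximal.
We have proved the following, whatever the coefficients of $h^{(6)}$ are.

\begin{theorem}
\label{thm:false}
Statement {\rm(P)} is false. The set $\Dio$ has positive measure, and for
almost every $\omega\in\Dio$ the Hamiltonian $\Hs^{(6)}$ has no Kolmogorov
normal form with frequency $\omega$. If $\nu_3/\nu_4$ is rational, as it is
when the decimal values in~\cite{ML24} are taken as exact, then it has none
for any $\omega\in\Dio$.
\end{theorem}

\subsection{Criterion for the existence of KAM tori}

We turn to the amended statement. Let $\omega\in\Dio$. We say that a
Hamiltonian of the form~\eqref{eq:class} \emph{passes the test} if it has
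bounds $(s,M,m,\eps)$ such that
\begin{equation}
\label{eq:test}
\kappa^2\eps\le2\times10^{-25}s^5,\qquad\text{or}\qquad
s=1\ \text{ and }\ \kappa^2\eps\le10^{-12}.
\end{equation}

\emph{The test is sufficient.} We apply Proposition~\ref{prop:conv}, with
the values of $\Gamma_r$ allowed by Lemma~\ref{lem:Gamma}. In the first case
take $\sigma_r=2^{-r}s/5$ and $\Gamma_r=8.3\times10^{17}\sigma_r^{-5}$.
Since $\sum_rr\,2^{-r-1}=1$, we get $G=32\,\Gamma_0=8.3\times10^{22}s^{-5}$,
so $60\kappa^2G\eps<1$. In the second case take
\[
\sigma_r=\tfrac1{12},\quad\Gamma_r=3\times10^9\quad(0\le r\le4),\qquad
\sigma_{5+j}=\tfrac{2^{-j}}{30},\quad
\Gamma_{5+j}=3\times10^{25}\times32^j\quad(j\ge0).
\]
Then $2\sum_r\sigma_r=29/30<1$ and
$G=3\times10^9\,(3.2\times10^{17})^{1/32}<1.2\times10^{10}$, so again
$60\kappa^2G\eps<1$. As $\Grp$ is a group, $H_\omega$ has a non-degenerate
normal form as soon as some $H_\omega\circ\Psi_{u,v}$ passes the test.

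\emph{The test is necessary.} Let $\omega^0\in\Dio$, and suppose that
$H_{\omega^0}\circ\Psi_{u,v}$ is a non-degenerate normal form, with
quadratic coefficient $C_\infty$. Choose $s'>0$ such that $u$ is holomorphic
on $\Omega_{2s'}$. Then choose $s>0$ such that $v$ and $J^{-1}$ are
holomorphic on $\Omega_{4s}$ and $\phi(\Omega_{4s})\subset\Omega_{s'}$. Let
$u^N,v^N$ be the Fourier truncations of $u,v$ at order $N$, and let
$a',b',C'$ be the coefficients of $H_\omega\circ\Psi_{u^N,v^N}$. As
$N\to\infty$ and $\omega\to\omega^0$, formula~\eqref{eq:transf} shows that
$(a'-\avg{a'},b',C')\to(0,0,C_\infty)$ uniformly on $\Omega_{3s}$, hence in
the norm $\|\cdot\|_{2s}$. For $\omega\in\Dio$, Lemma~\ref{lem:Gamma}
and~\eqref{eq:homol} give
\[
\|\partial D^{-1}a'\|_s\le8.3\times10^{17}s^{-5}\,\|a'-\avg{a'}\|_{2s}.
\]
So we may take $\eps\to0$ while $s$, $M$ and $m$ stay fixed. One truncation
therefore passes the test for all $\omega\in\Dio$ near $\omega^0$. Since
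$\Dio$ is compact, we have proved the following.

\begin{theorem}
\label{thm:main}
The following statements are equivalent, and they imply {\rm(A)}.
\begin{itemize}
\item[\rm(i)] For every $\omega\in\Dio$, the Hamiltonian $H_\omega$ has a
non-degenerate Kolmogorov normal form with frequency $\omega$.
\item[\rm(ii)] For every $\omega\in\Dio$ there is $\Psi_{u,v}\in\Grp$ such
that $H_\omega\circ\Psi_{u,v}$, given by~\eqref{eq:transf}, passes the
test~\eqref{eq:test}.
\item[\rm(iii)] Statement {\rm(ii)} holds with $(u,v)$ taken from one finite
list of pairs of trigonometric polynomials.
\end{itemize}
\end{theorem}

Statement~(ii) is the step that we have not carried out. The pair $(u,v)$
may come from any non-rigorous computation, and only the bounds
in~\eqref{eq:bounds} have to be validated. The second threshold
in~\eqref{eq:test} equals $500\rho$, so it leaves room for a single pair to
serve the whole ball. We do not know whether the actual value of $\kappa$
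and the actual width of analyticity allow this. The first threshold applies
to any width, but it requires a much more accurate pair, depending on
$\omega$.

\section{Invariant tori in the SQPR model including relativistic effects}
\label{sec:GR}

The relativistic correction does not involve the dummy actions. By the
argument of Subsection~\ref{sub:dummy}, the Hamiltonian $\Hs_{GR}^{(6)}$ of
Theorem~6.1 of~\cite{ML24} therefore also has the form~\eqref{eq:H6}. That
theorem is statement~(P) for $\Hs^{(6)}_{GR}$, with the same
$\rho,\omega^*_3,\omega^*_4$ and with
\begin{equation}
\label{eq:GR}
\begin{gathered}
\omega^*_1=-0.0064644895081070399,\qquad
\omega^*_2=-0.0034914960690528801,\\
\gamma=2.6761115506846878\times10^{-17}.
\end{gathered}
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrrrc}
\toprule
$T$&$-T\omega_1^*$&$-T\omega_2^*$&$-T\omega_3^*$&$-T\omega_4^*$&$n\bmod2$\\
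\midrule
3093515.94&19998.0013&10800.9987&22650.0009&18337.0010&0101\\
93557889.60&604803.9957&326657.0038&685009.0066&554569.9931&0110\\
170240203.40&1100516.0087&594393.0010&1246458.9904&1009109.0001&0111\\
190643204.00&1232410.9920&665629.9974&1395844.9934&1130049.0080&1011\\
\midrule
3093515.94&19998.0013&10800.9987&22650.0009&18337.0010&0101\\
5698975913.66&36840970.0008&19897952.0002&41726569.9991&33781020.9992&0001\\
6262442680.03&40483495.0002&21865294.0000&45852142.0011&37121003.9989&1000\\
14112447221.79&91229766.9990&49273553.9996&103328040.9991&83652376.0010&1010\\
\bottomrule
\end{tabular}
\caption{The analogue of Table~\ref{tab:N} for the relativistic
frequencies.}
\label{tab:GR}
\end{table}

This value of $\gamma$ satisfies~\eqref{eq:gamma}. The proof of
Lemma~\ref{lem:div} applies word for word with Table~\ref{tab:GR} in place
of Table~\ref{tab:N}. The rest of Sections~\ref{sec:div} and~\ref{sec:main}
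uses nothing else about $\gamma$ and $\omega^*$, and we obtain our last
result.

\begin{theorem}
\label{thm:GR}
Theorems~\ref{thm:false} and~\ref{thm:main} hold, with the same
test~\eqref{eq:test}, for $\Hs^{(6)}_{GR}$ and the set $\Dio$ defined by the
values~\eqref{eq:GR}. In particular, Theorem~6.1 of~\cite{ML24} is false as
printed, and its amended form holds provided that condition {\rm(ii)} of
Theorem~\ref{thm:main} is satisfied for the relativistic model.
\end{theorem}

\end{document}
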